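\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\Prob}{Prob}

\title{A short proof of finite index rigidity for free-by-cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gupta--Lazarovich and Lazarovich--Rahamim--Sisto that isomorphic finite index subgroups of a free-by-cyclic group have equal index, provided the monodromy has infinite order. Polynomial growth of every degree is handled by one double count, and exponential growth by an averaging argument.
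\end{abstract}

\maketitle

\section{Introduction}

A group is \emph{finite index rigid} if the index of a finite index subgroup is determined by its isomorphism type. This paper gives a new proof of the following.

\begin{theoremA}[\cite{GL,LRS}]\label{main}
Let $F$ be a non-abelian free group of finite rank, let $\phi\in\Out(F)$, and put $G=F\rtimes_\phi\Z$. Then $G$ is finite index rigid exactly when $\phi$ has infinite order.
\end{theoremA}

Call $\phi$ \emph{polynomially growing} if, for each $x\in F$, the length of the conjugacy class $\phi^k([x])$ is bounded by a polynomial in $k$. Gupta--Lazarovich \cite{GL} proved the theorem for such $\phi$. For the remaining, exponentially growing, automorphisms they appeal to Lazarovich--Rahamim--Sisto \cite{LRS}, who extend Lazarovich's theorem on hyperbolic groups \cite{Laz}. We prove both cases here and use no result of these three papers.

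Our case division is algebraic. A \emph{twist pair} in a group is a pair of elements that generate $\Z^2$ and each of which centralizes some non-abelian free subgroup. A twist pair exists whenever $\phi$ is polynomially growing of infinite order (Lemma~\ref{twist}), so the polynomial case is contained in the next statement.

\begin{theoremA}\label{twist thm}
If $G=F\rtimes_\phi\Z$ contains a twist pair, then $G$ is finite index rigid.
\end{theoremA}

\subsubsection*{Earlier work}
The proof in \cite{GL} starts from the canonical trees of \cite{AM,AGHW}, which are built from limiting trees and JSJ theory. For linear growth, it reduces to normal subgroups and puts on the edges the weights that Wang--Wu \cite{WW} introduced for graph manifolds. It then invokes the matrix and Perron--Frobenius argument of Yu--Wang \cite{YW}. Higher degrees follow by induction. We keep the edge weights and their behavior under finite covers, which we take from \cite{WW,GL}, and replace the rest.

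The proofs in \cite{Laz,LRS} show that the number of simplices in a classifying space of a finite index subgroup grows linearly with the index. They use Mineyev's bicombing \cite{Min}, weighted versions of Delzant's singular patterns \cite{Del}, and a quasi-surjectivity theorem based on the cohomology of the boundary \cite{BM,MW}. We follow them in proving this inequality, and in detecting simplices with compactly supported cohomology, but we need no bicombing or patterns. Step~1 of our argument is in the spirit of Bestvina--Mess \cite{BM}, and Lemma~\ref{sum} plays the role of Mineyev's area bound. The partition by balls of random radius in Step~2 is a standard device from approximation algorithms; see \cite{CKR}.

\subsubsection*{Proof strategy}
It is enough to bound the ratio of the two indices by a constant depending only on $G$ (Lemma~\ref{bounded}).

If there is a twist pair, we consider the commutation graph of the cyclic subgroups with large centralizer. Its definition makes it canonical, and the Bestvina--Handel bound on fixed subgroups makes it cocompact (Proposition~\ref{graph}). Evaluating one sum over its edges in two ways bounds the ratio. This completes the polynomial case by the end of Section~\ref{sec twist}.

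If there is no twist pair, then $G$ is relatively hyperbolic. We take a non-trivial compactly supported cocycle of degree at least two, and round its arguments at random in a visual metric. Every translate of the rounded cocycle is non-zero on some simplex, while on average a given simplex is seen by boundedly many translates. So there must be many simplices (Proposition~\ref{complexity}).

\section{Preliminaries}

\subsection{Finite index subgroups}
A criterion of the following kind appears in \cite[\S7]{LKM}.

\begin{lemma}\label{bounded}
Let $G$ be a group. Suppose there is a constant $C$ with $[G:H']\le C\,[G:H]$ for all isomorphic finite index subgroups $H,H'$. Then $G$ is finite index rigid.
\end{lemma}

\begin{proof}
Let $\eta\colon H\to H'$ be an isomorphism and let $\lambda=[G:H']/[G:H]$. Then $[G:\eta(K)]=\lambda[G:K]$ for each finite index subgroup $K\le H$. The iterate $\eta^k$ is defined on a finite index subgroup and multiplies its index by $\lambda^k$. Hence $\lambda^k\le C$ for all $k$, so $\lambda\le1$. By symmetry $\lambda=1$.
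\end{proof}

We write $L_x$ for the stabilizer of $x$ in a group $L$. A sum over $L\bs\Omega$ is a sum over orbit representatives. The next lemma is the usual double coset formula.

\begin{lemma}\label{count}
Let $L$ act on $\Omega$ with finitely many orbits, let $K\le L$ have finite index, and let $f\colon\Omega\to\mathbb R$ be $L$-invariant. Then
\[\sum_{x\in K\bs\Omega}[L_x:K_x]\,f(x)=[L:K]\sum_{x\in L\bs\Omega}f(x).\]
\end{lemma}

\begin{proof}
We may assume that $\Omega=Lx_0$ and $f=1$. The fiber over $Kx$ of the map $K\bs L\to K\bs\Omega$, $Kg\mapsto Kgx_0$, has $[L_x:K_x]$ elements.
\end{proof}

\subsection{Free groups and their automorphisms}
We use five published facts about a non-abelian free group $F$ of finite rank.

\begin{enumerate}[label=(F\arabic*)]
\item\label{BH} If $\Phi_1,\dots,\Phi_k$ represent the same outer automorphism and no two are conjugate by an inner automorphism, then $\sum_i\max\{0,\rank\Fix\Phi_i-1\}\le\rank F-1$. In particular, fixed subgroups have rank at most $\rank F$. See \cite[\S6]{BH} and \cite[Theorem 3.10]{MV}.
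\item\label{chain} An ascending chain of subgroups of $F$ of bounded rank is eventually constant \cite{Tak}.
\item\label{cosets} For finitely generated $A,B\le F$, only finitely many double cosets $AxB$ satisfy $A\cap xBx^{-1}\ne1$ \cite{Neu}.
\item\label{split} A polynomially growing outer automorphism has a positive power with a representative $\Phi$ of one of two forms:
\begin{enumerate}[label=(\roman*)]
\item $F=A*B$ with $A,B\neq 1$, $\Phi(A)=A$ and $\Phi(B)=B$;
\item $F=A*\gen e$ with $\Phi(A)=A$ and $\Phi(e)\in AeA$.
\end{enumerate}
Indeed, a power has an upper triangular representative on a filtered graph \cite[Theorem 1.1 and \S3]{BFH}, and one cuts along the highest edge of the core.
\item\label{relhyp} If $\phi$ is not polynomially growing, then $F\rtimes_\phi\Z$ is hyperbolic relative to a finite, possibly empty, family of proper subgroups $A_i\rtimes\Z$. Here each $A_i\le F$ is non-trivial and finitely generated, and the monodromy on $A_i$ is polynomially growing. This theorem, first stated by Gautero--Lustig, is proved in \cite{DL,Gho}.
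\end{enumerate}

\section{A canonical graph}

Let $G=F\rtimes_\phi\Z$. The \emph{height} of an element is its image in $\Z$. Two infinite cyclic subgroups are \emph{commensurable} if they intersect non-trivially.

\begin{definition}
Consider the commensurability classes of infinite cyclic subgroups of $G$ in which some member centralizes a non-abelian free subgroup. Join two distinct classes by an edge if they have members that commute. Let $\Lambda$ be the resulting graph with its isolated vertices removed. Write $V$ for its vertex set, $E\subseteq V\times V$ for its set of oriented edges, and $\lk(w)$ for the set of neighbors of $w$.
\end{definition}

The group $G$ acts on $\Lambda$ by conjugation, and a twist pair gives an edge of $\Lambda$. Applying the definition to a finite index subgroup produces the same graph. Therefore an isomorphism $\eta\colon H\to H'$ of finite index subgroups induces an $\eta$-equivariant automorphism $v\mapsto v'$ of $\Lambda$.

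\begin{proposition}\label{graph}
Let $v\in V$ and $(v,w)\in E$.
\begin{enumerate}
\item The members of $v$ meet $F$ trivially, and one of them is central in $G_v$. The group $F_v$ is finitely generated and non-abelian.
\item We have $F_v\cap F_w\neq1$. If $Z_v\in v$ and $Z_w\in w$ commute, then $Z_vZ_w\cong\Z^2$ has finite index in $G_v\cap G_w$.
\item The sets $G\bs V$ and $G\bs E$ are finite.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\gen z\in v$ centralize a non-abelian free subgroup. The commutator subgroup of the latter lies in $F$, so the centralizer $C_F(z)$ is non-abelian. Hence $z\notin F$. If $gz^ig^{-1}=z^j$, then comparing heights gives $i=j$. Thus $G_v$ is the ascending union of the centralizers $C_G(z^{k!})$. The groups $C_F(z^{k!})$ have bounded rank by \ref{BH}, so by \ref{chain} their union $F_v$ is finitely generated. Then $G_v$ is finitely generated too, so it centralizes some $z^{k!}$.

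(2) Since $v\ne w$, we have $Z_v\cap Z_w=1$, and clearly $Z_vZ_w\le G_v\cap G_w$. Choose $y\in Z_v$ and $z\in Z_w$ of the same positive height, central in $G_v$ and $G_w$ respectively. Then $y^{-1}z$ is a non-trivial central element of the free group $F_v\cap F_w$, which is therefore cyclic. So $\gen{y^{-1}z,z}$ has finite index in $G_v\cap G_w$.

(3) Let $v_1,\dots,v_k$ lie in distinct $F$-orbits. Choose $\gen{z_i}\in v_i$ central in $G_{v_i}$, with all $z_i$ of the same height. The automorphisms of $F$ induced by the $z_i$ lie in one outer class and fix the non-abelian groups $F_{v_i}$. Suppose that $z_i$ and $xz_jx^{-1}$ induce the same automorphism, where $x\in F$. Then $z_i^{-1}xz_jx^{-1}$ lies in the center of $F$ and is trivial, so $v_i=xv_j$ and $i=j$. Now \ref{BH} gives $k\le\rank F-1$.

Let $v_1,\dots,v_k$ represent all the $F$-orbits. Each $F$-orbit of edges contains some $(v_i,xv_j)$ with $x\in F$, and is determined by $i$, $j$ and $F_{v_i}xF_{v_j}$. By (2) and \ref{cosets} there are finitely many possibilities.
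\end{proof}

\begin{example}
Take the Dehn twist $G=\gen{a,b,t\mid tat^{-1}=a,\ tbt^{-1}=ba}$. Here $t$ centralizes $\gen{a,bab^{-1}}$ and $at$ centralizes $\gen{a,b^{-1}ab}$. So $t,at$ is a twist pair.
\end{example}

\begin{lemma}\label{twist}
If $\phi$ is polynomially growing and has infinite order, then $G$ contains a twist pair.
\end{lemma}

\begin{proof}
We induct on the rank. A twist pair in a subgroup is one in $G$, so we may replace $\phi$ by a power. Take $\Phi$ as in \ref{split}, and let $t\in G$ induce it by conjugation. If the restriction of $\Phi$ to $A$ or $B$ has infinite order as an outer automorphism, induction applies to $\gen{A,t}$ or $\gen{B,t}$. Otherwise, after taking a further power, these restrictions are inner. Note that $\Phi$ itself is not inner.

In case (i), $t$ acts on $A$ as some $a\in A$ and on $B$ as some $b\in B$. We take $a=1$ if $A$ is cyclic, and $b=1$ if $B$ is cyclic. They are not both trivial, so say $a\ne1$. Then $a^{-1}t$ centralizes the non-abelian group $A$, while $t$ centralizes $a$ and a non-trivial element of $B$. Hence $t,a^{-1}t$ is a twist pair.

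In case (ii), multiply $t$ by an element of $A$ so that it centralizes $A$, and write $tet^{-1}=aeb$ with $a,b\in A$. Choose non-trivial $a_0,b_0\in A$ commuting with $a,b$ respectively. Then
\[a^{-1}t\ \text{ centralizes }\ \gen{a_0,\,eb_0e^{-1}},\qquad bt\ \text{ centralizes }\ \gen{b_0,\,e^{-1}a_0e},\]
and both subgroups are free of rank two. If $A$ is non-abelian, one of $a^{-1}t,bt$ differs from $t$ and forms a twist pair with it. If $A$ is cyclic, then $ab\ne1$ because $\Phi$ is not inner, and $a^{-1}t,bt$ is a twist pair.
\end{proof}

\section{Finite index rigidity}

\subsection{Groups with a twist pair}\label{sec twist}

Let $H\le G$ have finite index and let $(v,w)\in E$. Choose commuting members $Z_v\in v$ and $Z_w\in w$ that are central subgroups of $H_v$ and $H_w$ respectively. By Proposition~\ref{graph}, the group $H_v/Z_v$ contains the finitely generated non-abelian free group $F\cap H_v$ with finite index. So its rational Euler characteristic is negative, and likewise for $w$. Following \cite{WW,GL}, define the positive symmetric weight
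\[\alpha_H(v,w)=\frac1{\chi(H_v/Z_v)\,\chi(H_w/Z_w)\,[H_v\cap H_w:Z_vZ_w]}.\]
Replacing $Z_v$ by its subgroup of index $k$ divides the first factor of the denominator by $k$ and multiplies the last by $k$. The same holds for $Z_w$ and the second factor. So the weight does not depend on the choices, and it is defined in terms of the abstract group $H$.

Put $i_H(v)=[G_v:H_v]$. Using the same $Z_v,Z_w$ for $H$ and for $G$, we find
\begin{equation}\label{cover}
\alpha_H(v,w)=\frac{[G_v\cap G_w:H_v\cap H_w]}{i_H(v)\,i_H(w)}\,\alpha_G(v,w).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{twist thm}]
The graph $\Lambda$ is non-empty. For $w\in V$ set
\[m(w)=\sum_{v\in G_w\bs\lk(w)}\alpha_G(v,w).\]
By Proposition~\ref{graph}(3), the sum is finite and $m$ takes finitely many values, all positive. Equation \eqref{cover} and Lemma~\ref{count}, applied to $H_w\le G_w$ acting on $\lk(w)$, give
\begin{equation}\label{star}
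\sum_{v\in H_w\bs\lk(w)}\alpha_H(v,w)\,i_H(v)=m(w)
\end{equation}
for every finite index subgroup $H$.

Let $\eta\colon H\to H'$ be an isomorphism of finite index subgroups, so that $\alpha_H(v,w)=\alpha_{H'}(v',w')$. Consider
\[S=\sum_{(v,w)\in H\bs E}\alpha_H(v,w)\,i_H(v)\,i_{H'}(w').\]
First sum over $v$, using \eqref{star} for $H$ at $w$. Alternatively, first sum over $w$, using \eqref{star} for $H'$ at $v'$. This gives
\[\sum_{w\in H\bs V}m(w)\,i_{H'}(w')=S=\sum_{v\in H\bs V}m(v')\,i_H(v).\]
By Lemma~\ref{count}, the left side is at least $(\min m)\,|G\bs V|\,[G:H']$, and the right side is at most $(\max m)\,|G\bs V|\,[G:H]$. Lemma~\ref{bounded} applies with $C=\max m/\min m$.
\end{proof}

\subsection{Relatively hyperbolic groups}

In this subsection $G$ is any one-ended group that is hyperbolic relative to a finite, possibly empty, family of infinite proper subgroups $P_i$. We assume that $G$ and the $P_i$ have finite classifying spaces; in particular $G$ is torsion-free. Let $\Pi=\bigsqcup_iG/P_i$. Chains and cochains have coefficients in $\mathbb F_2$. A map of vertices that defines a simplicial map also denotes the induced chain map.

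\begin{definition}
Let $K\le G$ have finite index. A \emph{$K$-model} is a contractible simplicial $K$-complex $Y$, with $K$ acting freely on the set of simplices, together with disjoint contractible subcomplexes $Y_p$ ($p\in\Pi$) such that $kY_p=Y_{kp}$. Put $Y_\Pi=\bigcup_pY_p$. A \emph{morphism} $Y\to Y'$ is an equivariant, augmentation-preserving chain map that takes each $C_*(Y_p)$ into $C_*(Y'_p)$.
\end{definition}

Fix a cocompact $G$-model $X$. For instance, take the universal cover of the mapping cylinder of a simplicial map $\bigsqcup_i BP_i\to BG$ of finite classifying spaces. Our goal is the following inequality, which is due to Lazarovich--Rahamim--Sisto \cite[Theorem 1.4]{LRS}.

\begin{proposition}\label{complexity}
There is a constant $C$ such that, for each finite index subgroup $K\le G$, every cocompact $K$-model has at least $[G:K]/C$ orbits of simplices.
\end{proposition}

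We use the acyclic carrier lemma in the following form. Suppose a group acts on complexes $Y,Y'$, freely on the simplices of $Y$. Suppose $\tau\mapsto T(\tau)$ assigns to the simplices of $Y$ acyclic subcomplexes of $Y'$, equivariantly and monotonically. Then some equivariant augmentation-preserving chain map takes each $\tau$ into $C_*(T(\tau))$, and any two such maps are joined by an equivariant chain homotopy with the same property. (Construct them on orbit representatives, by induction on dimension.)

In particular, morphisms between $K$-models exist and are unique up to equivariant homotopy respecting the $Y_p$. Equivariant linear maps between the chains of cocompact models pull back finitely supported cochains to finitely supported cochains. Hence \emph{every morphism of cocompact $K$-models induces an isomorphism on the compactly supported cohomology $H_c^*(Y,Y_\Pi)$}.

\begin{lemma}\label{nonzero}
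$H^n_c(X,X_\Pi)\ne0$ for some $n\ge2$.
\end{lemma}

\begin{proof}
Since $G$ is one-ended and each $P_i$ is infinite, $H^0_c(X)$, $H_c^1(X)$ and $H^0_c(X_\Pi)$ vanish. So $H^n_c(X,X_\Pi)=0$ for $n\le1$. Suppose it vanishes for all $n$. Then $C_c^*(X,X_\Pi)$ is a bounded exact complex of finitely generated free $\mathbb F_2G$-modules, so it splits. Its $\mathbb F_2G$-dual $C_*(X,X_\Pi)$ is then exact. This forces $H_0(X_\Pi)\cong H_0(X)$, that is, $|\Pi|=1$. But the $P_i$ are proper.
\end{proof}

\subsubsection*{The cusped graph}
Take a Cayley graph of $G$ for a finite generating set that contains generators of each $P_i$. For each coset $p\in\Pi$, add vertices $(x,j)_p$ for $x\in p$ and $j\ge1$, and write $(x,0)_p=x$. Join $(x,j)_p$ to $(x,j+1)_p$ by a vertical edge. For $j\ge1$, join $(x,j)_p$ to $(y,j)_p$ if $x\neq y$ are within $2^j$ in the word metric of $p$. The resulting graph is locally finite, and relative hyperbolicity means that it is Gromov hyperbolic \cite[\S3]{GM}.

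Let $W$ be its vertex set, on which $G$ acts freely. Let $d$ be the path metric and let $o=1\in G$. For $j\ge1$, the \emph{horoball} $B_p^j$ consists of the $(x,l)_p$ with $l\ge j$. Write $(a|b)_x=\frac12(d(x,a)+d(x,b)-d(a,b))$. Fix an integer $\delta\ge1$ such that, for vertices,
\[(a|b)_x\ge\min\{(a|u)_x,(u|b)_x\}-\delta,\qquad (a|b)_x\le d(x,[a,b])\le(a|b)_x+\delta,\]
and each side of a geodesic quadrilateral is within $\delta$ of the union of the other three.

For $\sigma\subseteq W$, let $\hull(\sigma)$ be the set of vertices on geodesics with both ends in $\sigma$. The vertical rays from two points of $B_p^j$ are geodesics that eventually become adjacent or equal. So the quadrilateral condition gives
\begin{equation}\label{horoball}
\hull(B_p^j)\subseteq B_p^{j-\delta}\qquad(j>\delta).
\end{equation}
The next lemma is Rips's classical argument.

\begin{lemma}\label{rips}
Let $\sigma\subseteq W$ be finite and non-empty. The complex $T(\sigma)$ whose simplices are the subsets of $\hull(\sigma)$ of $d$-diameter at most $6\delta$ is contractible.
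\end{lemma}

\begin{proof}
Fix $a\in\sigma$. Delete the finitely many vertices $v$ with $d(a,v)>3\delta$ one at a time, farthest from $a$ first. What is left is a simplex, so it suffices to see that the link of $v$ is a cone when $v$ is deleted.

Let $y\in[v,a]$ be at distance $3\delta$ from $v$. By the quadrilateral condition, $y$ is within $\delta$ of some $w\in\hull(\sigma)$. This $w$ is closer to $a$ than $v$ is, so it is still present. Let $u$ be any vertex still present with $d(u,v)\le6\delta$, possibly $v$ itself. The four-point form of hyperbolicity gives
\[d(u,y)+d(a,v)\le\max\{d(u,v)+d(a,y),\ d(u,a)+d(v,y)\}+2\delta\le d(a,v)+5\delta.\]
Hence $d(u,w)\le6\delta$, and the link of $v$ is a cone with apex $w$.
\end{proof}

By Frink's chain construction \cite[Theorem 1.2]{Sch}, there is a \emph{visual metric} $\rho$ on $W$ with
\[\tfrac14\,2^{-(a|b)_o/\delta}\le\rho(a,b)\le2^{-(a|b)_o/\delta}\qquad(a\ne b).\]
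It is totally bounded, since every vertex is within $\rho$-distance $2^{-l/\delta}$ of the finite $d$-ball of radius $l$ about $o$.

\begin{lemma}\label{sum}
For each $r>0$ there is a constant $C_0$ such that, for all $a,b,u\in W$,
\[\sum_{g\in G,\ \rho(ga,gb)>r}\min\{\rho(ga,gu),\rho(gb,gu)\}\le C_0.\]
\end{lemma}

\begin{proof}
Fix a geodesic $a=y_0,\dots,y_\ell=b$. If $g$ occurs in the sum and $x=g^{-1}o$, then $(a|b)_x\le\delta\log_2(1/r)$. So $x$ is within $R$ of some $y_i$, where $R$ depends only on $r$. Put $i_0=(b|u)_a$. Direct computation gives $(a|u)_{y_i}-(b|u)_{y_i}=i-i_0$. Gromov products are non-negative, so one of $(a|u)_x,(b|u)_x$ is at least $|i-i_0|-R$. The term indexed by $g$ is therefore at most $2^{(R-|i-i_0|)/\delta}$. The number of $g$ that give the same $i$ is at most the size of the $d$-ball of radius $2R$ about $o$. Now sum over $i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{complexity}]
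Let $\Sigma$ be the complex whose simplices are all non-empty finite subsets of $W$, and let $\Sigma_p$ be spanned by $B_p^1$. As $G$ is torsion-free, $\Sigma$ is a $G$-model. The choices in Steps 1 and 2 are independent of $K$.

\medskip\noindent\emph{Step 1: a cocycle that vanishes on small simplices.}
By Lemma~\ref{nonzero}, choose $n\ge2$ and a finitely supported cocycle $c_0$ representing a non-zero class in $H_c^n(X,X_\Pi)$. Choose a morphism $\kappa\colon\Sigma\to X$. By Lemma~\ref{rips}, choose an equivariant augmentation-preserving chain map $\mu\colon C_*(\Sigma)\to C_*(\Sigma)$ carried by $\sigma\mapsto T(\sigma)$. Then $c=c_0\kappa\mu$ is an $n$-cocycle on $\Sigma$.

Among the simplices of $d$-diameter at most $6\delta$, those not in $\Sigma_\Pi$ form finitely many $G$-orbits. Since $c_0\kappa$ vanishes on $\Sigma_\Pi$, it is non-zero on only finitely many simplices of $d$-diameter at most $6\delta$. So if $c(\sigma)\neq0$, some geodesic between distinct points of $\sigma$ meets a fixed $d$-ball about $o$. Hence there is $r>0$ such that
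\begin{equation}\label{local}
c(\sigma)=0\quad\text{whenever $\sigma$ has $\rho$-diameter at most $5r$.}
\end{equation}
By \eqref{horoball}, we can fix $j>\delta$ so large that every $B^j_p$ has $\rho$-diameter at most $r$.

\medskip\noindent\emph{Step 2: random rounding.}
Choose $x_1,\dots,x_N\in W$ whose closed $\rho$-balls of radius $r$ cover $W$. Let $s$ be uniformly distributed in $[r,2r]$, and let $q_s(a)$ be the first $x_i$ with $\rho(a,x_i)\le s$. If $q_s(a)\ne q_s(b)$, then $s$ lies between $\rho(a,x_i)$ and $\rho(b,x_i)$ for some $i$. Thus
\[\rho(a,q_s(a))\le2r,\qquad\Prob[q_s(a)\ne q_s(b)]\le\tfrac Nr\,\rho(a,b).\]

Let $\sigma$ be an $n$-simplex of $\Sigma$. If $c(q_sg\sigma)\ne0$, then $q_s$ is injective on $g\sigma$, and by \eqref{local} some $a,b\in\sigma$ have $\rho(ga,gb)>r$. Because $n\ge2$, we can fix a third vertex $u\in\sigma$ for each pair $a,b$. The probability that $q_s$ separates $gu$ from both $ga$ and $gb$ is at most $\frac Nr\min\{\rho(ga,gu),\rho(gb,gu)\}$. Lemma~\ref{sum} now gives
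\begin{equation}\label{upper}
\sum_{g\in G}\Prob[c(q_sg\sigma)\ne0]\le C:=\binom{n+1}2\frac{NC_0}r.
\end{equation}

\medskip\noindent\emph{Step 3: the rounded cocycle survives.}
Let $Y$ be a cocompact $K$-model. Choose a $K$-equivariant map $f$ from its vertices to $W$ that sends the vertices of $Y_p$ into $B_p^j$. We claim that the cochain $cq_sgf$ on $Y$ is non-zero for all $s$ and all $g\in G$.

By \eqref{horoball}, $\kappa\mu f\colon Y\to X$ is a morphism of cocompact $K$-models. The translate $c_0g$ represents a non-zero class. So $cgf=(c_0g)(\kappa\mu f)$ represents a non-zero class in $H_c^n(Y,Y_\Pi)$.

Apply the carrier lemma for the trivial group. It gives a chain homotopy $D$ between $gf$ and $q_sgf$ such that $D\tau$ is a chain on the vertex set $gf(\tau)\cup q_sgf(\tau)$. Then
\[cgf-cq_sgf=(cD)\partial.\]
By \eqref{local}, $cD(\tau)=0$ whenever $gf(\tau)$ has $\rho$-diameter at most $r$. This holds for $\tau$ in $Y_\Pi$, by the choice of $j$. It also holds for all but finitely many $\tau$, because the sets $gf(\tau)$ have bounded $d$-diameter and only finitely many $\tau$ have $gf(\tau)$ meeting a given $d$-ball. Thus $cD\in C^{n-1}_c(Y,Y_\Pi)$. So $cq_sgf$ represents the same non-zero class as $cgf$, which proves the claim.

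\medskip\noindent\emph{Step 4: counting.}
Let $\tau_1,\dots,\tau_M$ represent the $K$-orbits of $n$-simplices of $Y$. By Step 3 and the equivariance of $f$, for every $s$, each coset in $G/K$ contains an element $g$ with $c(q_sgf\tau_i)\ne0$ for some $i$. Hence
\[[G:K]\le\sum_{i=1}^M\#\{g\in G: c(q_sgf\tau_i)\ne0\}.\]
Averaging over $s$ and applying \eqref{upper} gives $[G:K]\le CM$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

If $\phi$ has finite order, then $G$ has a finite index subgroup $F\times\Z$. This is isomorphic to its proper subgroup $F\times2\Z$, so $G$ is not finite index rigid.

Suppose that $\phi$ has infinite order. By Theorem~\ref{twist thm}, we may assume that $G$ contains no twist pair. By Lemma~\ref{twist}, $\phi$ is then not polynomially growing, so $G$ is hyperbolic relative to the subgroups $P_i=A_i\rtimes\Z$ of \ref{relhyp}. Mapping tori of graph maps are finite classifying spaces for $G$ and the $P_i$. Also $G$ is one-ended, having an infinite, finitely generated normal subgroup of infinite index. So Proposition~\ref{complexity} applies. We recall two standard properties of torsion-free relatively hyperbolic groups \cite{Osi}: a non-trivial element fixes at most one point of $\Pi$, and every subgroup isomorphic to $\Z^2$ fixes a point of $\Pi$.

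Let $\eta\colon H\to H'$ be an isomorphism of finite index subgroups, and let $p\in\Pi$. The monodromy of each $P_i$ has finite order, by Lemma~\ref{twist} if $A_i$ is non-abelian and trivially otherwise. So $\eta(H_p)$ has a finite index subgroup $Q=A\times\gen z$ with $A\ne1$ free and $z\neq1$. The element $z$ lies in a copy of $\Z^2$, so it fixes a unique $p'\in\Pi$. Then $Q$ fixes $p'$. For $g\in\eta(H_p)$, the infinite group $Q\cap gQg^{-1}$ fixes both $p'$ and $gp'$, so $gp'=p'$. Thus $\eta(H_p)$ has the unique fixed point $p'$. The same argument applies to $\eta^{-1}$, and uniqueness shows that $p\mapsto p'$ is an $\eta$-equivariant bijection of $\Pi$.

Let $Y$ be the complex $X$, with $H'$ acting through $\eta^{-1}$ and with $Y_{p'}=X_p$. This is an $H'$-model with $M_0[G:H]$ orbits of simplices, where $M_0$ is the number of $G$-orbits of simplices in $X$. Proposition~\ref{complexity} gives $[G:H']\le CM_0\,[G:H]$. By Lemma~\ref{bounded}, $G$ is finite index rigid. \qed

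\end{document}
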